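\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\LHZ}{\mathcal{LH}_A^{\mathbb{Z}_{(p)}}}
\newcommand{\LHF}{\mathcal{LH}_{A,\Xi}^{\mathbb{F}_p}}

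\begin{document}

\title[Logarithmic Smoothness of Wild Hurwitz Spaces]
{Logarithmic Smoothness of Wild Hurwitz Spaces of Prime Degree via the Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hippold defined logarithmic Hurwitz spaces of degree $p$ covers over $\Zp$ and over $\Fp$. He found the dimension of the special fiber of the first, and showed that both are log smooth when $p=2$ and the target is rational. We give a short proof of these results, which yields log smoothness for every prime and every genus. The exactness and quasi-exactness conditions defining the spaces are written as one equation for the trace of differential forms, and the infinitesimal lifting criterion is then checked directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A degree $p$ cover of curves in characteristic $0$ may become inseparable on some components of its reduction modulo $p$. Its differential vanishes there, so the argument that makes the space of tame admissible covers log smooth \cite{Moc} no longer applies. Brezner and Temkin \cite{BT} showed that a suitable rescaling of the differential has a nonzero reduction, which is exact or quasi-exact, and that these conditions characterize the covers that lift. For Galois covers a similar invariant goes back to Henrio \cite{Hen}.

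Hippold \cite{Hip} turned these data into logarithmic moduli stacks $\LHZ$ and $\LHF$. Here $A=(h,g,N,\Lambda)$ records the genera of source and target, the number of markings on the target and the multiplicities above them, while $\Xi$ records the wild ramification. We prove the following two theorems.

\begin{theorem*}
For all $p$ and $A$, the stack $\LHZ$ is log smooth over $\Zp$, equipped with the log structure $\mathbb{N}\to\Zp$, $1\mapsto p$. Every irreducible component of its special fiber has dimension $3g-3+N$.
\end{theorem*}

\begin{theorem*}
For all $p$, $A$ and $\Xi$, the stack $\LHF$ is log smooth over $\Fp$, equipped with the trivial log structure.
\end{theorem*}

The dimension statement and the case $p=2$, $g=0$ of log smoothness are the main results of \cite{Hip}, where the general case is expected. The proof given there uses the analytic lifting theorem of \cite{BT}, the smoothness and dimension of three auxiliary moduli spaces (of Artin--Schreier covers, exact forms and quasi-exact forms), and a summation of these dimensions over the dual graph. More recently, Hippold treated the space of exact forms in higher genus \cite{Hip2}, and Temkin proved a related log smoothness theorem for modular curves of level $p$ \cite{Tem}.

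Our proof uses none of these results. It starts from the identity $\Tr\circ f^*=p$ on differential forms. If $f^*=c\,\psi$, where $\psi$ is the rescaled differential, then exactness and quasi-exactness are both expressed by the divided identity
\[
\Tr\circ\,\psi=p/c .
\]
We show that the solutions $(f,\psi)$ of these two equations are unobstructed. Locally, an arbitrary lift is turned into a solution by two corrections, one for each equation. Away from nodes and markings any two solutions are isomorphic, so solutions on two affine charts can be glued. This gives log smoothness, and the dimension statement follows from it.

Passing from local to global liftings is a standard strategy for wild covers, see \cite{BM}, and source and target are reglued simultaneously in \cite{BT}. In Lemma~\ref{lem:unique} we absorb an exact perturbation of a form into a change of coordinates. This is the infinitesimal version of Moser's argument \cite{Mos}, and it also underlies the local-global principle for first order deformations in \cite{Hip2}.

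In \cite{Hip}, the space $\LHZ$ is introduced as the closure of the Hurwitz space in characteristic $0$, and its modular description is stated on closed fibers. We use the divided identity as the definition over an arbitrary base, and we prove that the resulting stack is that closure. The two descriptions are compared in Section~\ref{sec:compare}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation for log curves and recalls the trace. In Section~\ref{sec:moduli} we define the moduli spaces. Section~\ref{sec:local} contains the local deformation theory, and Section~\ref{sec:smooth} deduces the two theorems from it. Section~\ref{sec:example} works out the trace condition in an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log Curves and Covers}
All log schemes are fine and saturated. We write $\alpha\colon M_S\to\cO_S$ for a log structure, and $\overline\gamma$ for the class of $\gamma\in M_S$ in $\overline M_S=M_S/\cO_S^\times$. The monoid $M_S$ is written multiplicatively and $\overline M_S$ additively.

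Let $C/S$ be a log curve and $\omega_C$ its sheaf of relative log differentials. Nodes and markings are called \emph{special points}, and $C^\circ$ denotes their complement. \'Etale locally, there is a log coordinate $y\in M_C$ at a marking, and there are log coordinates $y,z$ with $yz=\delta\in M_S$ at a node. We also write $y,z$ for their images under $\alpha$. Define a derivation $\theta$ by $dF=\theta F\cdot\dlog y$. The function $\theta F$ vanishes at the special point.

A section $\ell$ of $\overline M_C$ takes one value on each component of a geometric fiber, called the \emph{level} of that component. At a special point, after exchanging $y$ and $z$ if necessary, $\ell$ is the class of $\gamma y^n$, with $\gamma\in M_S$ and \emph{slope} $n\geq0$. The local lifts $m\in M_C$ of $\ell$ are the generators of a line bundle $\cO_C(-\ell)$, which comes with a map $s\colon\cO_C(-\ell)\to\cO_C$, $m\mapsto\alpha(m)$.

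Fix $A=(h,g,N,\Lambda)$, where $\Lambda=(\lambda_1,\dots,\lambda_b)$, together with an assignment of the $b$ source markings to the $N$ target markings.

\begin{definition}\label{def:cover}
A \emph{cover} over $S$ is a finite log morphism $f\colon C\to D$ from a stable $b$-marked log curve of genus $h$ to a semistable $N$-marked log curve of genus $g$, with the following properties. We have $f^{-1}(D^\circ)=C^\circ$, the degree over $D^\circ$ is $p$, nodes map to nodes, and the $i$-th marking maps to its assigned marking with multiplicity $\lambda_i$.
\end{definition}

In suitable log coordinates $x$, or $x,x'$, on $D$, a cover is given at a special point by
\begin{equation}\label{eq:shape}
f^*x=y^eu,\qquad\text{and at a node also}\qquad f^*x'=z^eu^{-1},
\end{equation}
where $u$ is a unit and $1\le e\le p$. Indeed, at a node $xx'$ comes from $S$. Together with finiteness this forces $f^*x=y^eu$ and $f^*x'=z^eu'$, where $uu'$ is a unit on $S$ that can be absorbed into $x'$.

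We use three facts from \cite[3.3, 3.9, 3.14]{Kat} about a strict square-zero thickening of an affine base. Log curves lift, because the obstruction lies in the $H^2$ of a quasi-coherent sheaf. A log \'etale morphism lifts uniquely over a given lift of its target. Given lifts of an affine source and of a log smooth target, a morphism between them lifts, and its lifts form a torsor under log derivations.

\subsection{The Trace of Differential Forms}
Let $f\colon X\to Y$ be a finite morphism of degree $p$ between smooth $S$-curves. There is an $\cO_Y$-linear trace $\Tr=\Tr_f\colon f_*\Omega_{X/S}\to\Omega_{Y/S}$. It commutes with base change, localization and completion, and satisfies $\Tr(F\,f^*\beta)=\operatorname{tr}(F)\beta$, see \cite[\S16]{Kun}. In particular,
\begin{equation}\label{eq:trp}
\Tr(f^*\beta)=p\beta .
\end{equation}
Over an Artin ring $R$, a cover restricts on a punctured formal branch of multiplicity $p$ to a homomorphism
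\begin{equation}\label{eq:branch}
R((x))\to R((y)),\qquad x\mapsto y^pu,
\end{equation}
where $u$ is congruent to a unit of $R[[y]]$ modulo a nilpotent ideal of $R$. The trace is defined in the same way for every homomorphism of this form, over any ring $R$.

\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item For a homomorphism \eqref{eq:branch} we have $\Res\circ\Tr=\Res$. Hence the coefficient of $x^j\dlog x$ in $\Tr\phi$ is $\Res(x^{-j}\phi)$.
\item If $f\colon X\to Y$ is the relative Frobenius of a smooth curve over an algebraically closed field, then $\Tr$ is the Cartier operator, and the following sequence of $\cO_Y$-modules is exact:
\[
0\to\cO_Y\to f_*\cO_X\xrightarrow{\,d\,}f_*\Omega_X\xrightarrow{\Tr}\Omega_Y\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat the forms $y^mdy$ and the universal $u$ with given pole order and order of nilpotence. Its coefficient ring is torsion free. So we may assume that $R$ is a $\mathbb{Q}$-algebra in which the constant term of $u$ has a $p$-th root. Then $x=w^p$ for $w=yu^{1/p}$, and $R((y))=R((w))$. The form $w^m\dlog w$ has residue $1$ for $m=0$ and is exact otherwise. Its trace is $x^{m/p}\dlog x$ if $p\mid m$ and $0$ otherwise. The claim follows.

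(2) In completed local rings we have $x=y^p$. By (1), the trace of $y^m\dlog y$ is $x^{m/p}\dlog x$ if $p\mid m$ and $0$ otherwise. This gives both assertions.
\end{proof}

\section{The Moduli Spaces \texorpdfstring{$\LHZ$ and $\LHF$}{LH}}\label{sec:moduli}

We treat both cases at once. In \emph{mixed characteristic}, $B$ is $\Spec\Zp$ with the log structure generated by an element $\varpi$ such that $\alpha(\varpi)=p$, and $\Xi=(0,\dots,0)$. In \emph{equicharacteristic}, $B$ is $\Spec\Fp$ with the trivial log structure, and $\Xi=(\xi_1,\dots,\xi_b)\in\mathbb{N}^b$. We write $\underline B$ for the underlying scheme.

\subsection{Definition and Representability}

\begin{definition}\label{def:P}
A \emph{preliftable cover} over a log scheme $S$ over $\underline B$ is a cover $f\colon C\to D$ together with a section $\ell\in\Gamma(C,\overline M_C)$ such that:
\begin{enumerate}
\item $\ell$ has slope $\xi_i$ at the $i$-th marking, and on each geometric fiber the levels are totally ordered with minimum $0$;
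\item there is an isomorphism $\psi\colon f^*\omega_D\to\omega_C(-\ell)$ with $s\circ\psi=df$.
\end{enumerate}
We denote the stack of preliftable covers by $\cP$.
\end{definition}

The isomorphism $\psi$ is unique. Indeed, two choices differ by a unit from $S$, and they agree on the open set where $\ell=0$, which meets every fiber.

\begin{lemma}\label{lem:dichotomy}
Let $(f,\ell)$ be a preliftable cover and $r$ a closed point of a geometric fiber of $D$. Suppose that $\ell$ is nonzero at a point $q$ above $r$. Then the fiber has characteristic $p$, the point $q$ is the only one above $r$, and $f$ has multiplicity $p$ on each branch at $q$. If $q\in C^\circ$, then $f$ is the relative Frobenius on the component through $q$.
\end{lemma}

\begin{proof}
The map $s$ vanishes at $q$, hence so does $df$. If $q\in C^\circ$, this holds along the whole component, on which $f$ is therefore inseparable of degree at most $p$. If $q$ is special, then \eqref{eq:shape} gives $f^*\dlog x=(e+\theta u/u)\dlog y$. So $e$ is zero in the residue field, and $e=p$. In both cases $q$ accounts for the full degree.
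\end{proof}

By the lemma, \'etale locally on $D^\circ$ there is a $\gamma\in M_S$ such that $\ell=\overline\gamma$ on the whole preimage. For $\beta\in\omega_D$, write $\psi(\beta)=\psi_\gamma(\beta)\otimes\gamma$. Then
\[
f^*\beta=c\,\psi_\gamma(\beta),\qquad c=\alpha(\gamma).
\]

\begin{definition}\label{def:LH}
For a log scheme $S$ over $B$, the groupoid $\LH(S)$ consists of the preliftable covers that satisfy the following two conditions on $D^\circ$.
\begin{enumerate}
\item In mixed characteristic, every level is at most $\overline\varpi$, that is, $\varpi/\gamma\in M_S$.
\item Put $c'=\alpha(\varpi/\gamma)$ in mixed characteristic and $c'=0$ in equicharacteristic. Then
\begin{equation}\label{eq:T}\tag{T}
\Tr\psi_\gamma(\beta)=c'\beta\qquad\text{for all }\beta\in\omega_D .
\end{equation}
\end{enumerate}
The stack $\LH$ is denoted by $\LHZ$ in mixed characteristic and by $\LHF$ in equicharacteristic.
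\end{definition}

In both cases $cc'=p$. A change of $\gamma$ multiplies both sides of \eqref{eq:T} by the same unit. Where $\ell=0$, condition \eqref{eq:T} holds automatically by \eqref{eq:trp}.

\begin{lemma}\label{lem:rep}
The stacks $\cP$ and $\LH$ are represented by algebraic stacks with log structure, locally of finite type over $\underline B$. On underlying stacks, $\LH\to\cP$ is a closed immersion.
\end{lemma}

\begin{proof}
Log morphisms between log curves form such a stack \cite[Corollary 1.1.2]{Wis}. So do log curves with a section of $\overline M_C^{gp}$ with totally ordered levels, taken up to constants \cite[Section 5]{MW}; normalizing the minimum to be $0$ gives the sections in Definition~\ref{def:P}(1). Being a cover is an open condition, since finiteness, the degree and the shape \eqref{eq:shape} spread from a fiber to a neighborhood. Isomorphisms $\psi$ between line bundles on a proper flat curve are representable, and $s\circ\psi=df$ is a closed condition. This settles $\cP$.

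Let $X\to\cP$ be a strict smooth chart with $X$ noetherian. After \'etale localization, the largest level lifts to some $\gamma_0\in M_X$, and there are sections of $D^\circ\to X$ that meet every component of every fiber, one of them lying at the largest level. In equicharacteristic put $X'=X$. In mixed characteristic, giving $\varpi$ subject to Definition~\ref{def:LH}(1) is the same as giving $\varpi/\gamma_0$. This datum is represented by
\[
X'=\{\alpha(\gamma_0)\,T=p\}\subset X\times\mathbb{A}^1,
\]
with the log structure generated by $M_X$ and the coordinate $T$.

Over $X'$, condition \eqref{eq:T} is the vanishing of a section of a line bundle on $D^\circ$. Let $Z\subset X'$ be the closed subscheme cut out by all its Taylor coefficients along the chosen sections. Over $Z$ it vanishes near those sections, hence everywhere, because a fiberwise dense open subset of a smooth family is schematically dense. So $Z$ represents $\LH\times_{\cP}X$. In mixed characteristic, evaluating \eqref{eq:T} along the section at the largest level expresses $T|_Z$ as a function pulled back from $X$. Thus in both cases $Z\to X$ is a closed immersion of schemes.
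\end{proof}

\subsection{Comparison with Exactness and Quasi-Exactness}\label{sec:compare}
The preliftable Hurwitz covers of \cite[Section 3]{Hip}, with the trivialization that induces the trace form, are the objects of $\cP\times_{\underline B}B$. Our $\psi_\gamma$ are the rescaled bivariant forms used there. Levels are counted there with the opposite sign.

Consider a geometric fiber of characteristic $p$ and a component of nonzero level, on which locally $x=y^p$. If $B=\Spec\Fp$, or if the level is not $\overline\varpi$, then $c'=0$. Otherwise we can take $\gamma=\varpi$ and $c'=1$. By Lemma~\ref{lem:trace}(2), condition \eqref{eq:T} says in these two cases that
\[
\psi_\gamma(dx)=dG,\qquad\text{respectively}\qquad\psi_\gamma(dx)=y^{p-1}dy+dG
\]
for some function $G$. These are the exactness and quasi-exactness conditions of \cite{Hip}. The unit allowed there in front of a quasi-exact form corresponds to the choice of $\gamma$. It has to be read as one unit for the whole level, as Section~\ref{sec:example} shows.

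A condition on closed fibers determines a set of points of $\cP$, and \eqref{eq:T} gives this set a scheme structure. By Corollary~\ref{cor:closure} this is the reduced structure, which is the only one that can be log smooth. The same corollary identifies $\LH$ with the closure of the locus of smooth covers, as required in \cite[Section 1]{Hip}. For the log structure see Remark~\ref{rem:logstr}.

\section{Local Deformations}\label{sec:local}

Let $(R,\fm)$ be an Artin local ring whose residue field $k$ is algebraically closed of characteristic $p$, and let $I\subset\fm$ be an ideal of length one. Let $S$ be a log scheme over $B$ with underlying scheme $\Spec R$, and let $S_0\subset S$ be the strict closed subscheme defined by $I$. Fix an object $(f_0\colon C_0\to D_0,\ell)$ of $\LH(S_0)$, with isomorphism $\psi_0$. Choose log curves $C$ and $D$ over $S$ lifting $C_0$ and $D_0$. Then $\ell$ is a section of $\overline M_C=\overline M_{C_0}$. A subscript $k$ denotes the closed fiber.

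\subsection{Linearization}
Let $V\subset D$ be an affine open on which $\omega_D$ has a generator $\beta$, and let $U\subset C$ be the affine open with underlying set $f_0^{-1}(V)$. A \emph{candidate} over $V$ is a lift of $(f_0,\psi_0)$ to a log morphism $f\colon U\to V$ and an isomorphism $\psi\colon f^*\omega_D\to\omega_C(-\ell)|_U$. It is a \emph{solution} if $s\circ\psi=df$ and \eqref{eq:T} holds. We use the same words over the completion of $D$ at a closed point.

We record $\psi$ by the generator $\phi=\psi(\beta)$. Over each connected component of $D^\circ$ we fix $\gamma$ and identify $\phi$ with the form $\psi_\gamma(\beta)$. Let $V^+$ be the part of $V\cap D^\circ$ where the level is nonzero. A candidate is a solution if and only if its \emph{error}
\[
\bigl(f^*\beta-s\phi,\ \Tr_f\phi-c'\beta\bigr)\ \in\ I\otimes_k\bigl(\Gamma(U_k,\omega_C)\oplus\Gamma(V_k^+,\omega_D)\bigr)
\]
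vanishes.

Candidates exist, and they form a torsor under $I\otimes_k\Gamma(U_k,\cO\oplus\omega_C(-\ell))$. An element $(\mu,\nu)$ replaces $\phi$ by $\phi+\nu$, and moves $f$ by the log derivation that sends $\beta$ to $\mu$. Thus, for a function $G$ on $V$, it adds $\mu f^*(dG/\beta)$ to $f^*G$.

\begin{lemma}\label{lem:linear}
The element $(\mu,\nu)$ changes the error by
\[
\Phi(\mu,\nu)=\Bigl(d\mu-s\nu,\ \Tr\nu-d\bigl(\Tr(\mu\phi)/\beta\bigr)\Bigr),
\]
where $s$, $\phi$ and $\Tr$ are taken on the closed fiber. If there is a solution over the completion at every closed point of $V$, then there is a solution over $V$.
\end{lemma}

\begin{proof}
The terms in $\nu$ are clear, and $f^*\beta$ changes by $d\mu$ by Cartan's formula. For the last term, work on a punctured formal branch and put $H=\Tr(\mu\phi)/\beta$. Lemma~\ref{lem:trace}(1) gives $\Res(G\Tr_f\phi)=\Res(f^*G\cdot\phi)$ for every $G\in R((x))$. Moving $f$ changes this by
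\[
\Res\bigl(f^*(dG/\beta)\,\mu\phi\bigr)=\Res(H\,dG)=-\Res(G\,dH).
\]
So $\Tr_f\phi$ changes by $-dH$. This proves the formula, both over $V$ and over its completions.

Put $O=\Gamma(V_k,\cO)$. The map $\Phi$ is linear over the subring $O^p$ of $p$-th powers. A solution exists if and only if the class of the error in $\operatorname{coker}\Phi$ is zero. By faithful flatness, this can be tested after tensoring with the completed local rings of $O^p$ at all closed points. Since $O$ is finite over $O^p$ and has the same spectrum, this base change gives the same problem over the completed local rings of $V$.
\end{proof}

\subsection{Existence of Solutions}

\begin{lemma}\label{lem:exist}
There is a solution over $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear} we may work over the completion at a closed point $r$. Choose a candidate. If $\ell$ vanishes at all points above $r$, it suffices to replace $\psi$ by $df$. Otherwise, let $q$ be the unique point above $r$ given by Lemma~\ref{lem:dichotomy}.

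\medskip\noindent\emph{Smooth unmarked points.}
Suppose that $q\in C^\circ$. Then $c\in\fm$, and $f_k$ is the Frobenius. Let $(\epsilon,\eta)$ be the error. From \eqref{eq:trp} and $cc'=p$ we get
\[
\Tr\epsilon=p\beta-c\Tr\phi=-c\eta=0 .
\]
By Lemma~\ref{lem:trace}(2), $\epsilon=d\mu$ for some $\mu$. Moving $f$ by $-\mu$ makes $\epsilon=0$. By the same lemma, the new $\eta$ equals $\Tr\nu$ for some $\nu$. Replacing $\phi$ by $\phi-\nu$ makes $\eta=0$, and it does not change $\epsilon$ because $c\nu=0$.

\medskip\noindent\emph{Special points: the equations.}
Suppose that $q$ is special. At a node, the completed local ring of $C$ is
\[
Q=R[[y,z]]/(yz-t),\qquad t=\alpha(\delta).
\]
At a marking it is $Q=R[[y]]$; there we put $z=t=0$ and ignore the $z$-branch. Set $\deg y=1$ and $\deg z=-1$. Every $F\in Q$ is uniquely a formal sum of homogeneous components $F_m$, $m\in\mathbb{Z}$, and $\theta F_m=mF_m$.

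The map $f$ is given by \eqref{eq:shape} with $e=p$, and $\ell$ is the class of $\gamma y^n$. Write
\[
\psi(\dlog x)=v\,\dlog y\otimes\gamma y^n .
\]
Thus the candidate is a pair of units $u,v\in Q$, and we are free to change each of them by an element of $IQ$.

Let $c=\alpha(\gamma)$. At a node, trivialize $\cO_C(-\ell)$ by $\gamma$ on the $y$-branch and by $\gamma\delta^n$ on the $z$-branch, and let $c'$ be the constant in \eqref{eq:T} on the $z$-branch. The constant on the $y$-branch is then $c't^n$. At a marking, let $c'$ be the constant in \eqref{eq:T}. It equals $c't^n$, because $n=0$ or $c'=0$. So \eqref{eq:T} reads
\begin{equation}\label{eq:branches}
\Tr(y^nv\dlog y)=c't^n\dlog x,\qquad \Tr(z^{-n}v\dlog z)=c'\dlog x' .
\end{equation}
Put
\[
a=cy^n,\qquad a'=c'z^n,\qquad\tau=p+\theta u/u,\qquad
\Pi_i(F)=\sum_{j\in\mathbb{Z}}(u^{-j}F)_{pj-i}.
\]
Then $aa'=p$, $f^*\dlog x=\tau\dlog y$ and $f^*\dlog x'=\tau\dlog z$.

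The operator $\Pi_i\colon Q\to Q$ computes the trace on both branches at once. Indeed, $Q$ embeds in $R((y))\times R((z))$, preserving degrees, and Lemma~\ref{lem:trace}(1) gives
\begin{align*}
\Tr(y^iF\dlog y)=\sum_jT_j\,x^j\dlog x\quad&\Longrightarrow\quad\Pi_i(F)=\sum_jT_j\,y^{pj-i}\ \text{ in }R((y)),\\
\Tr(z^{-i}F\dlog z)=\sum_jT'_j\,x'^{\,j}\dlog x'\quad&\Longrightarrow\quad\Pi_i(F)=\sum_jT'_j\,z^{pj+i}\ \text{ in }R((z)).
\end{align*}
Hence \eqref{eq:branches} is equivalent to $\Pi_n(v)=a'$. The candidate is therefore a solution if and only if the two elements
\begin{equation}\label{eq:errors}
\epsilon=\tau-av,\qquad\eta=\Pi_n(v)-a'
\end{equation}
of $IQ$ vanish. In the same way, \eqref{eq:trp} gives $\Pi_0(\tau)=p$. Since $a$ is homogeneous of degree $n$, we also have $\Pi_0(av)=a\Pi_n(v)$. So every candidate satisfies
\begin{equation}\label{eq:relation}
\Pi_0(\epsilon)=-a\eta .
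\end{equation}

\medskip\noindent\emph{Special points: choice of coordinates.}
Let $J=\fm Q+aQ$. An element lies in $J$ if and only if all its homogeneous components do. Since $p\in\fm$ and $\epsilon\in IQ$, we have $\theta u\in J$, so $u_m\in J$ whenever $p\nmid m$. As $k$ is perfect, $u\equiv w^p \pmod J$ for some unit $w$. Replace the coordinates $y,z$ by $yw,zw^{-1}$, and define all the objects above with respect to the new coordinates. The ideal $J$ does not change, and now
\begin{equation}\label{eq:normal}
u\equiv1\pmod{\fm Q+aQ}.
\end{equation}

\medskip\noindent\emph{Special points: the two corrections.}
By \eqref{eq:normal} and $\fm I=0$, we have $u^{-j}\epsilon\equiv\epsilon\pmod{aIQ}$ for all $j$. Membership in $aIQ$ can also be tested degree by degree, so \eqref{eq:relation} gives $\sum_j\epsilon_{pj}\in aIQ$. In degrees prime to $p$, the operator $\theta$ is invertible. Hence
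\[
\epsilon=\theta\mu+a\nu\qquad\text{with }\mu,\nu\in IQ .
\]
Replacing $(u,v)$ by $(u(1-\mu),\,v+\nu)$ makes $\epsilon=0$ and preserves \eqref{eq:normal}.

For this new candidate, \eqref{eq:relation} says that $a\eta=0$. Also $\fm\eta=0$, so $u\eta=\eta$ by \eqref{eq:normal}. By its definition, $\eta$ has components only in degrees congruent to $-n$ modulo $p$. Therefore $\Pi_n(\eta)=\eta$. Replacing $v$ by $v-\eta$ now makes both elements in \eqref{eq:errors} vanish.
\end{proof}

\subsection{Uniqueness Away from the Special Points}

\begin{lemma}\label{lem:unique}
If $V\subset D^\circ$, then any two solutions over $V$ are identified by $S$-automorphisms of $U$ and $V$ that are the identity modulo $I$.
\end{lemma}

\begin{proof}
The log structures of $U$ and $V$ are pulled back from $S$, so it suffices to find automorphisms of schemes. We may assume that $V$ is connected. If the level is $0$, then both maps are \'etale lifts of $f_0$ and $\psi=df$, so the claim is clear.

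Otherwise $f_k$ is the Frobenius and $s=0$ on $U_k$. The two solutions differ by some $(\mu,\nu)\in\ker\Phi$, so $d\mu=0$. By Lemma~\ref{lem:trace}(2), $\mu$ comes from $V_k$. After applying the automorphism of $V$ given by the vector field $\mu/\beta$, we may assume that both solutions have the same map $f$.

Now $\Tr\nu=0$. Since $V$ is affine, Lemma~\ref{lem:trace}(2) gives $\nu=dG$ with $G\in I\otimes\Gamma(U_k,\cO)$. The form $\phi$ vanishes nowhere, so $G/\phi$ is a vector field, and it defines an automorphism $\sigma$ of $U$. We have $f\circ\sigma=f$ because $df_k=0$, and $\sigma^*\phi=\phi+dG=\phi+\nu$ by Cartan's formula.
\end{proof}

\section{Logarithmic Smoothness of \texorpdfstring{$\LHZ$ and $\LHF$}{LH}}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
For every $p$ and $g$, the morphism $\LH\to B$ is log smooth.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.6]{Ols}, a morphism to $B$ is log smooth if and only if the induced morphism to the algebraic stack $\mathcal{L}og_B$ of log structures is smooth. In view of Lemma~\ref{lem:rep}, this can be tested on small extensions of Artin local rings with algebraically closed residue field $k$. So we have to extend an object of $\LH(S_0)$ to $S$, where $S_0\subset S$ is a strict small extension of this kind. If $k$ has characteristic $0$, then $\ell=0$ by Lemma~\ref{lem:dichotomy}. Hence $f_0$ is log \'etale and lifts over any lift of $D_0$.

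If $k$ has characteristic $p$, we are in the setting of Section~\ref{sec:local}. Choose a dense affine open $V_1\subset D$ containing all special points, and an affine open $V_2\subset D^\circ$ containing the finite set $D\setminus V_1$, such that $\omega_D$ is trivial on both. Lemma~\ref{lem:exist} gives solutions $U_1\to V_1$ and $U_2\to V_2$. By Lemma~\ref{lem:unique}, their restrictions over the affine open $V_1\cap V_2$ are identified by automorphisms of $U_1\cap U_2$ and $V_1\cap V_2$ that are trivial modulo $I$.

Glue $U_1$ to $U_2$ and $V_1$ to $V_2$ along these automorphisms. With only two charts there is no cocycle condition. We obtain new log curves over $S$ lifting $C_0$ and $D_0$, together with a lift of $(f_0,\psi_0)$ that satisfies $s\circ\psi=df$ and \eqref{eq:T}. The remaining conditions in Definitions~\ref{def:cover}, \ref{def:P} and \ref{def:LH} depend only on the closed fiber and the characteristic monoids. So we have an object of $\LH(S)$, as required.
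\end{proof}

Let $\cH\subset\LH$ be the open substack where the log structure is trivial. It parametrizes the objects over bases with trivial log structure. In mixed characteristic, $p$ is invertible on such a base and $\ell=0$, so $\cH$ is the classical Hurwitz stack of covers of smooth curves of type $A$ over $\mathbb{Q}$. In equicharacteristic, $\cH$ is the stack of separable covers of smooth curves with ramification $(\Lambda,\Xi)$.

\begin{corollary}\label{cor:closure}
The underlying stack of $\LH$ is normal, and it is the schematic closure of $\cH$ in the underlying stack of $\cP$.
\end{corollary}

\begin{proof}
A log scheme that is log smooth over a log regular one is log regular, and log regular schemes are normal \cite[Theorems 8.2 and 4.1]{Kat2}. This applies to the charts of $\LH$, because $B$ is log regular. At a point of a log regular scheme, the rank of $\overline M$ is at most the dimension of the local ring. So all generic points lie in $\cH$. The claim now follows from Lemma~\ref{lem:rep}.
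\end{proof}

\begin{corollary}\label{cor:dim}
The stack $\LHZ$ is flat over $\Zp$, and every irreducible component of its special fiber has dimension $3g-3+N$.
\end{corollary}

\begin{proof}
The stack is reduced and its generic points have characteristic $0$, so it is flat. For an object of $\cH$ the map $f$ is log \'etale, and $D$ is stable because $f^*\omega_D\cong\omega_C$. Since log \'etale morphisms lift uniquely, $\cH\to\mathcal{M}_{g,N}\otimes\mathbb{Q}$ is \'etale. Thus the generic fiber has pure dimension $3g-3+N$.

For an irreducible scheme that is flat and of finite type over a discrete valuation ring, each component of the special fiber has the dimension of the generic fiber \cite[14.3.10]{EGA}. Apply this to connected smooth charts of $\LHZ$, which are irreducible by normality.
\end{proof}

This proves both theorems of the introduction.

\begin{remark}\label{rem:logstr}
In equicharacteristic, $\LH\to\cP$ is strict. In mixed characteristic, suppose that some $\lambda_i$ equals $p$, as is always the case for $p=2$ and $g=0$. On a fiber of characteristic $p$, the degree zero part of the equation $\Pi_0(v)=c'$ at that marking shows that $c'$ is a unit. So the largest level is $\overline\varpi$, and the coordinate $T$ in Lemma~\ref{lem:rep} is invertible. Hence $\LH\to\cP$ is again strict, and the map to $B$ sends $\varpi$ to a parameter of the largest level. This is the log structure used in \cite[Section 5]{Hip}.

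Further conditions on characteristic monoids, such as the divisibility condition on levels in \cite[Section 2]{CGHMS}, are unchanged by strict thickenings. Theorem~\ref{thm:smooth} and Corollary~\ref{cor:dim} therefore also hold when that condition is imposed.
\end{remark}

\section{Example: Ordinary Elliptic Double Covers}\label{sec:example}

Let $p=2$ and $A=(1,0,4,(2,2,2,2))$, the case studied in \cite[Section 4]{AO} and \cite[Section 6]{Hip}. Consider a preliftable cover in characteristic $2$ whose source is an ordinary elliptic curve with two rational tails attached at its ramification points. Each tail carries two markings, $\ell$ has slope $1$ at both nodes, and both tails have the same level $\overline\gamma$.

On the $i$-th tail choose the coordinate $y$ for which the markings are $0,1$ and the node is $\infty$. With $x=y^2$ we have
\[
\psi_\gamma(dx)=\kappa_i\,y(y-1)\,dy,\qquad\Tr\psi_\gamma(dx)=\kappa_i\,dx
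\]
for some $\kappa_i\in k^\times$. Multiplying the smoothing parameter of the $i$-th node by a unit multiplies $\kappa_i$ by that unit. So in $\cP$ these covers have two moduli, the $j$-invariant and the ratio $\kappa_1/\kappa_2$.

Each of the two forms is a unit multiple of a form $y\,dy+dG$. Allowing a separate unit on each tail would therefore impose no condition, and would leave a two-dimensional family in the special fiber. Condition \eqref{eq:T} requires $\kappa_1=\kappa_2=\varpi/\gamma$. This determines the map to $B$ and leaves only the $j$-invariant, in agreement with \cite{AO}, with \cite{Hip} and with Corollary~\ref{cor:dim}.

\end{document}
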